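# Is SMEFT Enough Beyond Two Derivatives?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existing geometric criteria for rewriting the Higgs Effective Field Theory (HEFT) as the Standard Model EFT (SMEFT) assume custodial symmetry, stop at two derivatives, and are not invariant under field redefinitions that contain derivatives. We remove these three restrictions for the scalar sector. We prove that, to all orders in the EFT expansion, the Lagrangian has a covariant normal form that is unique up to a change of coordinates on field space. This yields necessary and sufficient criteria for SMEFT to exist in *any* local, perturbative field basis. Two-derivative tests can err in either direction, and no test of fixed finite order suffices. As an application, we prove that HEFT is required if a heavy scalar, exchanged at tree level between pairs of light fields, becomes massless at the electroweak symmetric point.

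## 1 Introduction

Physics beyond the Standard Model (SM) can be parametrized with a Higgs doublet, as in SMEFT, or with a singlet and three Goldstone bosons, as in HEFT. Every SMEFT is a HEFT written in polar coordinates. The converse question is harder, because a singularity of the Lagrangian may only reflect the choice of fields.

Alonso, Jenkins, and Manohar [1] identified SMEFT with the presence of a symmetric point on the scalar manifold. Falkowski and Rattazzi [2] tied HEFT to non-analyticity of the potential. Cohen, Craig, Lu, and Sutherland (CCLS) [3] combined these ideas into a theorem for two-derivative, $O(4)$ invariant theories whose form factors are analytic in $h$ at the candidate fixed point. Such a theory is a SMEFT precisely when the Goldstone sphere shrinks to zero there and all the invariants $\nabla^{2n}R$ and $\nabla^{2n}V$ stay finite.

CCLS also exposed the main weakness of these Curvature Criteria. A field redefinition with derivatives leaves the $S$-matrix alone, but it can create or erase a curvature singularity. They left this problem open, along with custodial symmetry violation.

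Later work related the geometry to unitarity and multi-Higgs amplitudes [4–6], and extended it to fermions and custodial violation [7]. Derivative redefinitions have been studied with functional geometry [8–10] and with Lagrange spaces and jet bundles [11]. The curvature of functional geometry depends on a choice of metric, however, and Ref. [9] lists the corresponding SMEFT criterion as a goal for the future. We know of no such criterion in the literature.

In this paper we supply one. Our results are:

1. **A unique normal form.** Once the Lagrangian is reduced to a suitable covariant basis, an arbitrary local redefinition acts on it as a coordinate change. Its metric, potential, and higher-derivative tensors are therefore invariants.
2. **All-Orders Criteria.** These are necessary and sufficient for SMEFT. They assume only $SU(2)_L\times U(1)_Y$, and they require no regularity of the original Lagrangian at the fixed point.
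3. **A UV theorem.** CCLS expected massless states to leave irremovable singularities at some derivative order. We prove this for scalars exchanged in tree-level four-point scattering.

Several ingredients are borrowed. Removing operators with the equations of motion is standard [12]. Our traceless building blocks and their momentum-space description follow Henning, Lu, Melia, and Murayama [13], who counted operators for linear and coset theories. The new step is uniqueness, on a curved field space with a potential and to all orders. Uniqueness is what allows a singularity found in one basis to rule out SMEFT in every other.

### 1.1 Guide for the Reader

Sec. 2 fixes definitions and Sec. 3 states the normal form theorem. The criteria are derived in Sec. 4, and Sec. 5 continues the SMEFT description to the physical vacuum. Readers mainly interested in models can go from the criteria to Sec. 6. The normal form theorem is proved in Apps. A and B. As in CCLS, gauge fields and fermions are omitted.

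## 2 Defining the Two EFTs

A *local expression* on a real-analytic field manifold $M$ is a polynomial in spacetime derivatives of the fields $\phi^i$, with coefficients analytic on $M$. An EFT is a formal series of Lorentz invariant local expressions,

$$
\mathcal L=\mathcal L_0+\sum_{k\ge1}\epsilon^k\mathcal L_k,\qquad 
\mathcal L_0=\tfrac12 g_{ij}\,\partial\phi^i\!\cdot\partial\phi^j-V, \tag{2.1}
$$

with $g$ positive definite. The parameter $\epsilon$ tracks the power counting, for example loops or inverse heavy masses. Each $\mathcal L_k$ may contain any finite number of derivatives. We write $\mathcal L\simeq\mathcal L'$ when the Euler–Lagrange expressions agree.

### Field Redefinitions

A *field redefinition* is a substitution

$$
\phi\;\to\;\Phi[\phi]=\Phi_0(\phi)+\sum_{k\ge1}\epsilon^k\,\Phi_k(\phi,\partial\phi,\partial^2\phi,\dots), \tag{2.2}
$$

where $\Phi_0$ is an analytic diffeomorphism and the $\Phi_k$ are local Lorentz scalars. We denote the result of the substitution by $\Phi^*\mathcal L$. Such substitutions can be composed and inverted order by order. If no $\Phi_k$ contains derivatives, we call $\Phi$ a *point transformation*.

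It matters that the kinetic term and the potential both belong to $\mathcal L_0$, as in the usual chiral counting [14]. Suppose one ordered terms by derivative number alone. Wherever $V'(h)\neq0$, the shift $h\to h+X/V'$ would then remove any derivative term $X$ in favor of higher ones. Even the kinetic term would carry no information there.

### HEFT

Let $G=SU(2)_L\times U(1)_Y$. A HEFT is a $G$-invariant EFT on

$$
M=(h_*,h_1)\times S^3,
$$

with a singlet $h$ and a unit doublet $z\in S^3\subset\mathbb C^2$. The interval contains the vacuum. Its end $h_*$, which may be $-\infty$, is the candidate fixed point. We assume nothing about the limit $h\to h_*$. Redefinitions must commute with $G$, but they too may be arbitrarily singular in this limit.

### SMEFT

A SMEFT is a $G$-invariant EFT for a doublet $H$ on a ball $|H|<\delta$, origin included.

We say that a HEFT $\mathcal L$ *is a SMEFT at $h_*$* if $\mathcal L\simeq\Phi^*\mathcal L'$ on some $(h_*,h_2)\times S^3$, for a SMEFT $\mathcal L'$ and a redefinition $\Phi$. Here $\Phi_0$ must map this region onto the punctured ball, with $H\to0$ as $h\to h_*$.

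## 3 Geometry and Derivative Field Redefinitions

In this section $M$ is any connected analytic manifold of dimension four.

### 3.1 Building Blocks

Given a metric with covariant derivative $D_\mu$, define

$$
\chi^i_{\mu_1\cdots\mu_k}=\text{symmetric traceless part of } D_{\mu_1}\cdots D_{\mu_{k-1}}\partial_{\mu_k}\phi^i,\qquad k\ge1. \tag{3.1}
$$

These are vectors on $M$. A monomial has *type* $(d,n)$ if it contains $n$ differentiated fields and $d$ derivatives in total.

Represent $\chi_{\mu_1\cdots\mu_k}$ by $p_{\mu_1}\cdots p_{\mu_k}$ with $p^2=0$. Let $\mathcal K=\mathbb R[p]/(p^2)$, and let $\mathfrak m\subset\mathcal K$ consist of the polynomials without constant term. An expression of type $(d,n)$ is then a rank-$n$ tensor field with values in the degree-$d$ part of $\mathfrak m^{\otimes n}$. It is symmetric under simultaneous permutations of field indices and momenta.

Let $P=p_1+\dots+p_n$. Among the Lorentz scalars of degree $d$ in $\mathfrak m^{\otimes n}$ lie the divergences $P_\mu J^\mu$, with $J^\mu\in\mathfrak m^{\otimes n}$. Fix once and for all a permutation invariant complement $\mathcal B_{d,n}$ to these divergences. We call an expression *normal* if it is a polynomial in the $\chi$ whose type $(d,n)$ part takes values in $\mathcal B_{d,n}$. All scalars of type $(n,n)$ are normal, since there are no currents of type $(n-1,n)$.

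The first few cases follow from $s_{ab}=p_a\cdot p_b$.

- For $n=0$ we have the potential, and for $n=1$ there are no scalars.
- For $n=2$, $s_{12}^k=P\cdot(p_1s_{12}^{k-1})$ is a divergence when $k\geq2$. Only the kinetic term survives.
- For $n=3$, every scalar is a sum of multiples of the three products $s_{ab}s_{ac}$ with $b\ne c$. These are spanned by $P\cdot(p_1s_{23})=(s_{12}+s_{13})s_{23}$ and its permutations. Nothing survives.

At type $(4,4)$ there is also a *four-form term*, $\omega_{ijkl}\,\varepsilon^{\mu\nu\rho\sigma}\partial_\mu\phi^i\partial_\nu\phi^j\partial_\rho\phi^k\partial_\sigma\phi^l$. With four fields it is locally a total derivative.

### 3.2 The Normal Form

An EFT is in *normal form* if

$$
\hat{\mathcal L}=\tfrac12\hat g_{ij}\,\partial\phi^i\!\cdot\partial\phi^j-\hat V+\sum_{d\ge n\ge4}\hat C_{d,n}(\chi,\dots,\chi), \tag{3.2}
$$

where $\hat C_{d,n}$ takes values in $\mathcal B_{d,n}$ and the four-form term is absent. The *data* $(\hat g,\hat V,\hat C)$ are series in $\epsilon$. The $\hat C_{d,n}$ are $O(\epsilon)$, and finitely many appear at each order. The $\chi$ are built with the full metric $\hat g$, so a point transformation maps a normal form to a normal form by pulling back its data.

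> **Theorem 1.**
>
> (i) Every EFT on $M$ can be brought to normal form by a redefinition with $\Phi_0=\mathrm{id}$. The data are analytic on all of $M$.
>
> (ii) If two normal forms obey $\hat{\mathcal L}\simeq\Phi^*\hat{\mathcal L}'$ for a redefinition $\Phi$, then there is a point transformation $\psi=\Phi_0+O(\epsilon)$ with
> $$\hat g=\psi^*\hat g',\qquad \hat V=\psi^*\hat V'+\text{const},\qquad \hat C_{d,n}=\psi^*\hat C'_{d,n}.$$
>
> For $G$-invariant theories, the construction in (i) respects $G$. In (ii), $\psi$ commutes with $G$ if $\Phi$ does. Both statements also hold when truncated at any order in $\epsilon$.

The proof is in App. B. The idea is that a redefinition relating two normal forms produces a conserved, shift invariant vector current of free massless scalars. There are only two kinds of nontrivial such currents. One generates point transformations, and the other generates the four-form term.

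As an illustration, take

$$
\begin{aligned}
\mathcal L_1={}&\tfrac12g^{(1)}_{ij}\partial\phi^i\!\cdot\partial\phi^j-V^{(1)}+c_{ij}D^2\phi^iD^2\phi^j\\
&+c_{ijk}D^2\phi^i\,\partial\phi^j\!\cdot\partial\phi^k+c_{ijkl}(\partial\phi^i\!\cdot\partial\phi^j)(\partial\phi^k\!\cdot\partial\phi^l),
\end{aligned}
$$

with $c_{ijk}=c_{ikj}$. The leading equation of motion is $D^2\phi^i=-\nabla^iV$. To first order, $\hat C_{4,4}$ is the $c_{ijkl}$ term, and

$$
\hat g_{jk}=g_{jk}+\epsilon\big(g^{(1)}_{jk}-2c_{ijk}\nabla^iV\big),\qquad
\hat V=V+\epsilon\big(V^{(1)}-c_{ij}\nabla^iV\nabla^jV\big). \tag{3.3}
$$

The invariant curvature is that of $\hat g$. The curvature of $g+\epsilon g^{(1)}$ depends on the basis.

## 4 Does SMEFT Exist in Any Basis?

Theorem 1 leaves only point transformations to deal with. We fix them by constructing a preferred doublet, and then show that SMEFT exists in some basis only if it exists in this one.

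### 4.1 The Canonical Doublet

Let $\sigma=-iz^\dagger dz$. Under $U(1)_{\rm em}$, a tangent space of $M$ splits into two neutral directions and one charged pair. The general invariant metric is therefore

$$
\hat g=K^2dh^2+a^2\big(|dz|^2-\sigma^2\big)+b^2(\sigma+d\theta)^2, \tag{4.1}
$$

where $K,a,b,\theta$ are functions of $h$ and series in $\epsilon$. Define

$$
x=a^2,\qquad \kappa=\frac1K\frac{da}{dh},\qquad \rho=\frac{a^2}{b^2},\qquad \mathsf H=\frac{a}{\sqrt2}\,e^{i\theta}z. \tag{4.2}
$$

At the vacuum and at leading order, $x=v^2$, $\kappa$ is the $hWW$ coupling modifier, and $\rho$ is the usual $\rho$ parameter. We call $\mathsf H$ the *canonical doublet*. Its custodial, two-derivative version appears in Ref. [6].

A point transformation that commutes with $G$ preserves the stabilizer of each point. It thus has the form $(h,z)\mapsto(f(h),e^{i\vartheta(h)}z)$. Under it, $x$, $\kappa^2$, and $\rho$ are scalars. So is $\mathsf H$, up to a constant phase, which is a hypercharge rotation.

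Let $a_0$ be the leading term of $a$. Wherever $a_0'\ne0$, we may use $\mathsf H$ as the field. Then

$$
\tfrac12\hat g_{ij}\,\partial\phi^i\!\cdot\partial\phi^j=|\partial\mathsf H|^2+\frac{\kappa^{-2}-1}{2x}\big(\partial|\mathsf H|^2\big)^2+\frac{\rho^{-1}-1}{2x}\big(i\mathsf H^\dagger\overleftrightarrow\partial\mathsf H\big)^2. \tag{4.3}
$$

Now take any invariant tensor on a punctured ball of doublets $H$, and decompose its Cartesian components into irreducible multiplets of $G$. Functions on $S^3$ contain each representation of $G$ at most once. The one with isospin $j$ and hypercharge $y$ is spanned by the harmonic polynomials $Y_{j,y}$ of bidegree $(j+y,j-y)$ in $(H,H^\dagger)$. By Schur's lemma, each nonzero multiplet equals

$$
f\big(2|H|^2\big)\,Y_{j,y}(H). \tag{4.4}
$$

We call $f$ a *reduced form factor*.

**Lemma 2.** An invariant tensor extends analytically to $H=0$ if and only if its reduced form factors extend analytically to zero.

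*Proof.* Sufficiency is clear from Eq. (4.4). Conversely, each homogeneous term in the Taylor series of an analytic multiplet is a covariant polynomial. By the harmonic decomposition of polynomials, it is a multiple of $|H|^{2l}Y_{j,y}$ with $l\in\mathbb N$. Restricting to a ray shows that the resulting series for $f$ converges. ∎

This is an instance of the known smoothness conditions on cohomogeneity-one manifolds [15]. The same structure underlies all-orders parametrizations of SMEFT [16].

### 4.2 The Criteria

> **All-Orders Criteria.** Bring a HEFT to normal form. It is a SMEFT at $h_*$ *if and only if* the following three conditions hold.
>
> 1. $a_0(h)\to0$ as $h\to h_*$, with $a_0'\neq0$ near $h_*$.
> 2. As functions of $x$, the quantities $\kappa^2$, $\rho$, and $\hat V$ are analytic at $x=0$, with $\kappa^2(0)=\rho(0)=1$.
> 3. In the canonical doublet, every reduced form factor of every $\hat C_{d,n}$ is analytic at $x=0$.
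>
> Conditions 2 and 3 apply order by order in $\epsilon$ at fixed $x$. Imposing them through order $\epsilon^k$ characterizes SMEFT through that order.

*Sufficiency.* By condition 1, $\mathsf H$ defines a point transformation onto a punctured ball. By condition 2 and Eq. (4.3), $\hat V$ and $\hat g$ extend analytically to the origin, where $\hat g$ is the unit metric. The Christoffel symbols inside the $\chi$ are then analytic too. Condition 3 and Lemma 2 do the same for the $\hat C_{d,n}$. Hence Eq. (3.2) is a SMEFT.

*Necessity.* Suppose $\mathcal L\simeq\Phi^*\mathcal L'$ with $\mathcal L'$ a SMEFT. Apply Theorem 1(i) to $\mathcal L'$ on the *full* ball. This gives invariant data that are analytic at $H=0$. By Theorem 1(ii) on the punctured ball, they differ from the data of $\mathcal L$ by a point transformation that commutes with $G$. The three conditions are unchanged by such a transformation, so it suffices to check them for analytic data.

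A symmetric tensor contains one $j=0$ and three $j=1$ multiplets. Write $H=rz/\sqrt2$, so that $d|H|^2=r\,dr$ and $-iH^\dagger\overleftrightarrow dH=r^2\sigma$. Lemma 2 gives

$$
\hat g=2A\,|dH|^2+B\,(r\,dr)^2+C\,(r^2\sigma)^2+2D\,(r\,dr)(r^2\sigma), \tag{4.5}
$$

with $A,B,C,D$ analytic in $r^2$, and $A(0)>0$ at leading order. Comparison with Eq. (4.1) yields

$$
a^2=Ar^2,\qquad \frac{d\theta}{d(r^2)}=\frac{D}{2(A+Cr^2)}.
$$

The first relation gives condition 1. Together they show that $\mathsf H=\sqrt A\,e^{i\theta}H$ is analytic at the origin and has an analytic inverse there. All the data are therefore analytic in $\mathsf H$.

Lemma 2 now gives condition 3 and the analyticity of $\hat V(x)$. Comparing Eq. (4.3) with the general analytic form (4.5) shows that $(\kappa^{-2}-1)/x$ and $(\rho^{-1}-1)/x$ are analytic. This completes condition 2. ∎

The result of CCLS is a special case. For a custodial theory with $\mathcal L=\mathcal L_0$, we have $\rho=1$ and condition 3 is empty. In the basis $K=1$, $h-h_*=\int_0^a da/\kappa$. The criteria then say that $a$ is an odd analytic function of $h-h_*$ with unit slope, and that $V$ is even and analytic. These are the Fixed Basis Criteria of Ref. [3].

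### 4.3 Where Curvature Tests Fail

**Derivative terms.** Let $r=|\vec\phi|$ and $V=\frac\lambda4(r^2-v^2)^2$, and consider

$$
\mathcal L=\tfrac12(\partial\vec\phi)^2-V+\epsilon\left[c_1\frac{V'}{r}+c_2\frac{\vec\phi\cdot\Box\vec\phi}{r^2}\right](\partial r)^2. \tag{4.6}
$$

To first order, Eq. (3.3) gives $x=r^2$, $\rho=1$, $\hat V=V$, $\hat C=0$, and

$$
\kappa^2=1-2\epsilon\lambda(c_1-c_2)(x-v^2).
$$

The theory is a SMEFT through this order exactly when $c_1=c_2$. Its two-derivative part is free of a conical singularity exactly when $c_1=0$. A two-derivative test thus wrongly rejects $c_1=c_2\neq0$ and wrongly accepts $c_1=0$, $c_2\neq0$.

**Custodial violation.** For constant $\kappa$ and $\rho$, the metric is a cone over a squashed three-sphere, with

$$
R=\frac{2}{x}\Big(4-\frac1\rho-3\kappa^2\Big).
$$

Take $\kappa^2=2/3$, $\rho=1/2$, and $V$ polynomial in $x$. Then $R$ vanishes identically. The radial Laplacian is that of flat space, so every $\nabla^{2n}V$ is finite. Yet condition 2 fails. The towers $\nabla^{2n}R$ and $\nabla^{2n}V$ are insufficient without custodial symmetry, even at two derivatives.

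## 5 Does SMEFT Reach the Vacuum?

CCLS additionally ask that the SMEFT series converge at the physical vacuum. If the HEFT is analytic between $h_*$ and the vacuum, as we have assumed, this can always be arranged.

**Corollary 3.** Suppose the criteria hold. Through any fixed order in $\epsilon$, there is a SMEFT basis in which the Taylor series of all coefficient functions about $H=0$ converge in a neighborhood of the vacuum.

*Proof.* Near $h_*$ set $r=\int_0^a da/\kappa$, which is $a$ times a nonvanishing analytic function of $x$. Continue it over the whole interval by $dr=K\,dh$. In terms of $H=re^{i\theta}z/\sqrt2$, the normal form is analytic on a ball containing the vacuum.

By the argument of Lemma 2, the truncated Lagrangian is a finite sum of functions $f(q)$, with $q=2|H|^2$, times polynomials in $H$, $H^\dagger$, and their derivatives. Each $f$ is analytic on $[0,q_{\rm vac}]$. All of them are therefore holomorphic on a thin open rectangle around this segment, symmetric about the real axis.

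Let $q(w)$ map the unit disc conformally onto the rectangle, with $q(0)=0$ and $q'(0)>0$. By uniqueness of this map, it is real for real $w$. Substitute

$$
H=\sqrt{q(w)/w}\;H',\qquad w=2|H'|^2.
$$

All coefficient functions become holomorphic for $|w|<1$, and the vacuum lies in this disc. ∎

Conformal mapping is a classic way to improve convergence [17]. The corollary concerns the series in the field. It does not make an expansion in inverse heavy masses converge, and the convergence it provides may be slow.

## 6 When HEFT is Required: Tree-Level Matching

Consider canonically normalized scalars $\varphi\in\mathbb R^N$ in a representation of $G$, with

$$
\mathcal L_{\rm UV}=\tfrac12(\partial\varphi)^2-\epsilon^{-1}W(\varphi)-V(\varphi). \tag{6.1}
$$

The light fields live on an invariant analytic submanifold $M\cong(h_*,h_1)\times S^3$. The invariant functions $W$ and $V$ are analytic near $M$, and $W=dW=0$ on $M$. The Hessian $\mathcal M^2$ of $W$ in the normal directions is positive definite, and the heavy mass matrix is $\mathcal M^2/\epsilon$.

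Solving for the heavy fields order by order, with any $G$-covariant choice of heavy coordinates, gives a HEFT. Its leading metric is the one induced on $M$. This setup includes the derivative expansion along a stable branch $S_c(\phi)$ of a potential $U(\phi,S)$: take $V=U(\phi,S_c(\phi))$ and $W=U-V$.

### 6.1 A Necessary Condition

Let $\mathrm{II}$ be the second fundamental form of $M$. For a unit tangent vector $e$, define

$$
\beta=\mathrm{II}(e,e),\qquad \mu_k(e)=\beta^T(\mathcal M^2)^{-k}\beta,\qquad k\ge1. \tag{6.2}
$$

Call an eigenvalue of $\mathcal M^2$ *coupled* if some $\beta$ has a nonzero projection on its eigenspace. These are the heavy states to which $W$ gives a cubic coupling with two light fields.

> **Theorem 4.** Suppose the tree-level EFT is a SMEFT at $h_*$. Then, as $h\to h_*$:
>
> (a) $M$ closes up at a $G$-invariant point of $\mathbb R^N$.
>
> (b) Each $\mu_k$ stays bounded.
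>
> (c) If $M$ and $\mathcal M^2$ are semi-algebraic, as they are for polynomial UV potentials, the coupled eigenvalues stay bounded away from zero.

*Proof of (a).* The leading metric extends over the fixed point, so the intrinsic diameter of $(h_*,h)\times S^3$ tends to zero. Distances in $\mathbb R^N$ are no larger than intrinsic ones. These nested invariant sets therefore shrink to an invariant point.

*Proof of (b).* Give $\partial$ weight one and $V$ weight two. Then $\mathcal L_k$ has weight $2k+2$, and the reduction of App. B.2 preserves weight. Hence

$$
\hat C_{2k+2,4}=\epsilon^kC_k+O(\epsilon^{k+1}),
$$

where $C_k$ does not depend on $V$. By Theorem 1, $C_k$ is the pullback under $\Phi_0$ of a tensor analytic at $H=0$. Thus $C_k(e,e,e,e)$ is bounded.

To compute $C_k$, set $V=0$. Every point of $M$ is then a vacuum, and we can scatter four massless particles of flavor $e$ there. Tree amplitudes are unaffected by the reduction to normal form [12]. In Riemann normal coordinates, Eq. (3.2) has no cubic vertex. The amplitude at order $\epsilon^k$ is therefore the contact term, a fixed linear function of $C_k(e,e,e,e)$.

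In the UV theory, use Cartesian coordinates $\tau$ and $\nu$, tangent and normal to $M$ at the same point. The vertices needed come from

$$
W=\tfrac12\big(\nu-\tfrac12\mathrm{II}(\tau,\tau)\big)^T\mathcal M^2\big(\nu-\tfrac12\mathrm{II}(\tau,\tau)\big)+\dots,
$$

where the omitted terms contain no $\tau^3$, $\tau^4$, or $\nu\tau^2$ vertex. With $\mathsf M^2=\mathcal M^2/\epsilon$ and $s+t+u=0$,

$$
\mathcal A=-3\beta^T\mathsf M^2\beta+\sum_{s'=s,t,u}\beta^T\frac{\mathsf M^4}{\mathsf M^2-s'}\beta
=\sum_{k\ge1}\epsilon^k\mu_k\,\big(s^{k+1}+t^{k+1}+u^{k+1}\big). \tag{6.3}
$$

The last factor is nonzero at $(s,t,u)=(2,-1,-1)$. So $\mu_k(e)$ is a fixed linear function of $C_k(e,e,e,e)$, and it is bounded.

*Proof of (c).* Let $m^2$ be the smallest coupled eigenvalue. Let $\gamma>0$ be the largest norm, over $e$, of the projection of $\beta$ on its eigenspace. Every eigenspace contributes non-negatively to $\mu_k$, so

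$$
\max_e\mu_k(e)\ \ge\ \gamma^2/m^{2k}.
$$

By condition 1, $a_0$ labels the orbits near $h_*$. By the Tarski–Seidenberg theorem, $m$ and $\gamma$ are semi-algebraic functions of $a_0$. A positive semi-algebraic function of one variable is asymptotic at zero to a constant times a power [18]. Thus $m\sim a_0^{\,\alpha}$ and $\gamma\sim a_0^{\,\alpha'}$ up to constants. If $\alpha>0$, then $\mu_k$ is unbounded for $k>\alpha'/\alpha$, contradicting (b). ∎

The valley description is familiar from multi-field EFTs [19], and the absence of cancellations is the usual positivity of heavy exchange [20]. Part (a) is the extra symmetry breaking obstruction of CCLS. Part (c) turns the scaling argument of their App. E.1 into a statement about every basis. In the other direction, their Sec. 5.2 shows that a branch through the symmetric point with an invertible heavy mass matrix gives SMEFT.

### 6.2 A Massless Singlet with Smooth Geometry

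CCLS (App. E.1) consider a singlet with

$$
U\supset\tfrac12\lambda_1r^2S^2+\tfrac14\lambda_2S^4+\frac{r^4S}{\Lambda},\qquad \lambda_1,\lambda_2>0.
$$

They state that $S_c$ is only finitely differentiable at $r=0$, so that the full Curvature Criteria detect the massless state. In fact, substituting $S_c=r^2y$ gives

$$
\lambda_1y+\lambda_2r^2y^3+1/\Lambda=0.
$$

By the implicit function theorem, $y$ is analytic in $r^2$. The two-derivative Lagrangian is thus analytic in $H$ and passes the Curvature Criteria in full.

Near the origin, however, $\mathcal M^2\approx\lambda_1r^2$ and $|\beta|\approx2/(\lambda_1\Lambda)$, so

$$
\mu_1\approx\frac{4}{\lambda_1^3\Lambda^2r^2}\to\infty.
$$

By Theorem 4, HEFT is required. The obstruction first appears at four derivatives.

### 6.3 No Finite Order is Enough

In suitable units, let $W=\frac12r^2(S-f)^2$ with $f=r^{2\ell}$ and $\ell$ a positive integer. Let $V$ be a polynomial in $r^2$. Integrating out $S$ gives $\mathcal L_0=\frac12(\partial\vec\phi)^2+\frac12(\partial f)^2-V$ and

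$$
\mathcal L_k=\tfrac12(-1)^{k-1}\,(\Box f)\,\big(r^{-2}\Box\big)^kf.
$$

Each application of $r^{-2}\Box$ removes at most three factors of $r^2$. Hence $\mathcal L_k$ is a polynomial whenever $3k\le\ell$, and the theory is a SMEFT through any prescribed order once $\ell$ is large enough.

On the other hand, $\mathcal M^2=r^2(1+f'^2)$ tends to zero and is coupled. By Theorem 4(c), the theory is not a SMEFT. The infinite list of conditions in the criteria therefore cannot be cut off at any fixed order.

## 7 Conclusions

Field space geometry survives derivative field redefinitions, provided it is read from the normal form. This gives a complete answer to whether the scalar sector of a HEFT is a SMEFT, at every derivative order and without custodial symmetry. One writes the normal form in the canonical doublet and checks its form factors at $x=0$. A singularity found there cannot be removed by any other choice of fields.

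The results have three limitations. First, they hold order by order in a given power counting, and the verdict is relative to that counting. Redefinitions that are nonlocal or nonperturbative in $\epsilon$ are not covered. Second, gauge fields and fermions would require extending the classification of currents in App. A. Third, Theorem 4 is a tree-level statement, and it does not constrain heavy states that have no cubic coupling to two light fields.

## Appendices

## A Classifying Conserved Currents

**Lemma A.** Let $J^\mu\in\mathfrak m^{\otimes n}$ be a homogeneous Lorentz vector with $P\cdot J=0$. Then one of the following holds:

- $J^\mu=P_\nu K^{\mu\nu}$, with $K^{\mu\nu}\in\mathfrak m^{\otimes n}$ antisymmetric;
- $n=1$ and $J^\mu\propto p_1^\mu$;
- $n=3$ and $J^\mu\propto\varepsilon^{\mu\nu\rho\sigma}p_{1\nu}p_{2\rho}p_{3\sigma}$.

The exceptions are co-closed but not co-exact forms of the kind found in Ref. [13]. We give a direct proof that there are no others.

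*Proof.* For $n=0$ there is no vector, and for $n=1$ the only one is $p_1^\mu$.

For $n=2$, write $J^\mu=f_1(s_{12})p_1^\mu+f_2(s_{12})p_2^\mu$. Membership in $\mathfrak m^{\otimes2}$ forces $f_1(0)=f_2(0)=0$, and conservation forces $f_2=-f_1$. Then $K^{\mu\nu}=(f_1/s_{12})(p_1^\mu p_2^\nu-p_2^\mu p_1^\nu)$ works.

For $n\ge3$ we use Koszul homology [21]. Let $X$ be a vector space on which four commuting operators $P_\mu$ act. Define $H_j(X)$ as the antisymmetric rank-$j$ tensors with entries in $X$ that vanish on contraction with $P$, modulo contractions of antisymmetric rank-$(j+1)$ tensors with $P$. We need $H_1(\mathfrak m^{\otimes n})$.

Take $X=\mathfrak m^{\otimes(l-1)}$ for $l\geq 1$, with total momentum $P_X$. On $\mathbb R[p]\otimes X$ we may trade $p$ for $P=p+P_X$. This space is therefore free over $\mathbb R[P]$. Its homology vanishes for $j\geq1$, and $H_0\cong X$ via $p\mapsto-P_X$. The long exact sequence of

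$$
0\to\mathbb R[p]\otimes X\xrightarrow{\;p^2\;}\mathbb R[p]\otimes X\to\mathcal K\otimes X\to0
$$

gives

$$
H_{j\geq2}(\mathcal K\otimes X)=0,\qquad H_1(\mathcal K\otimes X)=\ker\big(P_X^2:X\to X\big). \tag{A.1}
$$

The kernel vanishes for $l\ge3$. Indeed, $P_X^2$ is then nonzero, and $\mathcal K^{\otimes(l-1)}$ has no zero divisors because a product of complex light cones is irreducible.

Setting $p=0$ gives a second exact sequence, $0\to\mathfrak m\otimes X\to\mathcal K\otimes X\to X\to0$. With Eq. (A.1), it implies

$$
H_j(\mathfrak m^{\otimes l})\cong H_{j+1}(\mathfrak m^{\otimes(l-1)})\qquad\text{if } j\ge2,\ \text{ or if } j=1 \text{ and } l\ge3.
$$

Iterating from $l=n\geq 3$,

$$
H_1(\mathfrak m^{\otimes n})\cong H_{n+1}(\mathbb R)=\Lambda^{n+1}\mathbb R^4.
$$

This vanishes for $n\ge4$ and is one-dimensional for $n=3$. The $\varepsilon$ current is conserved. It is not of the form $P_\nu K^{\mu\nu}$, since $\mathfrak m^{\otimes3}$ has no elements of degree two. It therefore spans the homology. ∎

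The lemma applies to tensor-valued currents component by component. One can make $K^{\mu\nu}$ permutation symmetric by averaging. One can make it Lorentz covariant by projection, since finite-dimensional Lorentz representations are completely reducible.

## B Proving the Normal Form Theorem

### B.1 Reduction by the Equations of Motion

Work in a coordinate ball, and build the $\chi$ with the leading metric $g$. Let

$$
E_i=-g_{ij}D^2\phi^j-\partial_iV,\qquad E_A=\partial^\alpha E_i,\quad A=(i,\alpha),
$$

where $\alpha$ is a spacetime multi-index. Let $\mathcal I$ be the ideal generated by the $E_A$.

Say that type $(d',n')$ is *lower* than $(d,n)$ if $d'<d$, or if $d'=d$ and $n'>n$. This order is compatible with multiplication. Since $n\le d$, only finitely many types lie below a given one.

The $k$-th derivatives of $\phi^i$ split into a traceless part and the traces $\partial^\alpha\Box\phi^i$. Up to lower terms, which involve only derivatives of order less than $k$, these are $\chi^i_{\mu_1\cdots\mu_k}$ and $-g^{ij}E_{(j,\alpha)}$. The change of variables is triangular, which has two consequences.

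**(F1)** The $\chi$ and the $E_A$ are independent polynomial generators of the local expressions. Each expression is congruent modulo $\mathcal I$ to a unique polynomial in the $\chi$, and this reduction never raises the type.

**(F2)** If $f$ is a polynomial in the $\chi$ of type $(d,n)$, then modulo $\mathcal I$

$$
\partial_\mu f\equiv P_\mu f+\big(\text{types lower than }(d+1,n)\big). \tag{B.1}
$$

For (F2), note that a derivative acting on a coefficient adds a field factor. A derivative acting on a $\chi$ gives the next $\chi$, up to lower terms and elements of $\mathcal I$.

For a local Lorentz scalar $Q^i$, let $\delta_Q$ be the derivation that commutes with $\partial_\mu$ and obeys $\delta_Q\phi^i=Q^i$. Then $\delta_Q\mathcal L_0\simeq E_iQ^i$, and $\exp(\epsilon^k\delta_Q)$ is a field redefinition for $k\ge1$.

### B.2 Existence

Take a Lorentz invariant local expression $f$ and reduce it modulo $\mathcal I$. Split its highest component into a part in $\mathcal B_{d,n}$ and a part $P\cdot J$. By Eq. (B.1), subtracting $\partial_\mu J^\mu$ removes the second part at the cost of lower terms. After finitely many steps, $f$ is a normal expression plus a divergence plus an element of $\mathcal I$. Integrating by parts and dropping the four-form term gives

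$$
f\simeq N+E_iQ^i,\qquad N\ \text{normal}. \tag{B.2}
$$

Symmetrized covariant derivatives of $E_i$ can replace the $E_A$ as generators. Also, $J$ can be chosen by a fixed permutation equivariant linear map on momentum polynomials. Every step is then tensorial. Consequently $N$ and $Q$ are analytic on all of $M$, and they respect $G$ if $f$ and $\mathcal L_0$ do.

Now suppose $\mathcal L$ equals a normal form plus $\epsilon^kf+O(\epsilon^{k+1})$. This holds initially with $k=1$. Apply $\exp(-\epsilon^k\delta_Q)$ with $Q$ from Eq. (B.2), and absorb $\epsilon^kN$ into the data. The resulting change of $\hat g$ inside the $\chi$ matters only at order $\epsilon^{k+1}$, because $\hat C=O(\epsilon)$. Induction on $k$ proves Theorem 1(i).

### B.3 Uniqueness at First Order

**Lemma B.** On a coordinate ball, let $N$ be normal with no four-form term, and suppose $N\simeq E_iQ^i$ for a local Lorentz scalar $Q^i$. Then there are a vector field $\xi^i(\phi)$ and local expressions $\Omega^{AB}=-\Omega^{BA}$ such that

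$$
N=\delta_\xi\mathcal L_0+\text{const},\qquad Q^i=\xi^i+\sum_\alpha(-\partial)^\alpha\big(\Omega^{(i,\alpha)B}E_B\big). \tag{B.3}
$$

*Proof.* If $f\simeq0$ on a ball centered at $\phi=0$, then $f[\phi]-f[0]=\int_0^1dt\,\frac{d}{dt}f[t\phi]$ is a divergence. Hence

$$
N-E_iQ^i=\partial_\mu J^\mu+\text{const} \tag{B.4}
$$

for a local Lorentz vector $J^\mu$. In particular, $\partial\cdot J$ is normal modulo $\mathcal I$.

Reduce $J$ modulo $\mathcal I$, and let $J_{\rm top}$ be its highest component, of type $(d,n)$. By Eq. (B.1), the type $(d+1,n)$ component of $\partial\cdot J$ is $P\cdot J_{\rm top}$. It is both a divergence and valued in $\mathcal B_{d+1,n}$, so it vanishes.

By Lemma A, $J_{\rm top}$ is the highest component of a current of one of the forms

$$
\partial_\nu K^{\mu\nu},\qquad \xi_i\,\partial^\mu\phi^i,\qquad \omega_{ijk}\,\varepsilon^{\mu\nu\rho\sigma}\partial_\nu\phi^i\partial_\rho\phi^j\partial_\sigma\phi^k. \tag{B.5}
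$$

The first has zero divergence. The divergence of the third is a four-form term. For the second,

$$
\partial_\mu(\xi_i\partial^\mu\phi^i)=\delta_\xi\mathcal L_0-\xi^iE_i,\qquad
\delta_\xi\mathcal L_0=\nabla_i\xi_j\,\partial\phi^i\!\cdot\partial\phi^j-\xi^i\partial_iV. \tag{B.6}
$$

All three divergences are normal modulo $\mathcal I$. We may therefore subtract the current in question from $J$ and repeat the argument. After finitely many steps, $J$ is a sum of currents (B.5) and a remainder $\tilde J^\mu=\tilde J^{\mu A}E_A$.

Insert this in Eq. (B.4) and reduce modulo $\mathcal I$. By (F1), $N$ equals $\delta_\xi\mathcal L_0$ plus a constant plus a four-form term. The four-form term vanishes by assumption. This is the first claim, and Eq. (B.4) becomes

$$
E_i(Q^i-\xi^i)+\partial_\mu(\tilde J^{\mu A}E_A)=0. \tag{B.7}
$$

The remaining step is the standard one relating trivial currents to trivial symmetries [22]. For arbitrary spacetime functions $\zeta_i$, with $\zeta_A=\partial^\alpha\zeta_i$, define $Z^A$ by

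$$
\zeta_i(Q^i-\xi^i)+\partial_\mu(\tilde J^{\mu A}\zeta_A)=Z^A\zeta_A. \tag{B.8}
$$

Eq. (B.7) says that $Z^AE_A=0$. Because the $E_A$ are independent polynomial variables, $Z^A=\Omega^{AB}E_B$ with $\Omega$ antisymmetric. Varying Eq. (B.8) with respect to $\zeta_i$ gives the second claim. ∎

### B.4 Uniqueness to All Orders

Let $\hat{\mathcal L}\simeq\Phi^*\hat{\mathcal L}'$. After pulling $\hat{\mathcal L}'$ back by $\Phi_0$, we may assume $\Phi_0=\mathrm{id}$. The leading equations of motion agree, so $g=g'$ and $V=V'$ up to a constant. We ignore constants in the potential from here on, and work first on a coordinate ball.

**Induction step.** Suppose that $\Phi=\mathrm{id}+\epsilon^kQ+O(\epsilon^{k+1})$ and that the two sets of data agree below order $\epsilon^k$. This is true for $k=1$. Since the $\hat C$ are $O(\epsilon)$,

$$
\hat{\mathcal L}-\hat{\mathcal L}'=\epsilon^kN+O(\epsilon^{k+1}),
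$$

where $N$ is the normal expression formed from the order-$\epsilon^k$ differences of the data. The hypothesis gives $N\simeq E_iQ^i$, so Lemma B applies.

Let $\hat E_i$ be the Euler–Lagrange expressions of the *full* Lagrangian $\hat{\mathcal L}$. Let $\hat{\mathcal I}$ be the ideal generated, order by order, by the $\hat E_A$. Define

$$
\tilde Q^i=\sum_\alpha(-\partial)^\alpha\big(\Omega^{(i,\alpha)B}\hat E_B\big).
$$

Then $\tilde Q\in\hat{\mathcal I}$, $\tilde Q=Q-\xi+O(\epsilon)$, and

$$
\delta_{\tilde Q}\hat{\mathcal L}\simeq\Omega^{AB}\hat E_A\hat E_B=0.
$$

Projecting $\tilde Q$ onto its Lorentz scalar part preserves these three properties.

The redefinition $T_k$ with $T_k^*=\exp(\epsilon^k\delta_{\tilde Q})$ is thus a symmetry of $\hat{\mathcal L}$ to all orders. It acts as the identity modulo $\hat{\mathcal I}$. Let $\psi_k$ be the point transformation with $\psi_k^*=\exp(\epsilon^k\delta_\xi)$, and replace

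$$
\hat{\mathcal L}'\to\psi_k^*\hat{\mathcal L}',\qquad \Phi\to\psi_k^{-1}\circ\Phi\circ T_k^{-1}.
$$

The relation $\hat{\mathcal L}\simeq\Phi^*\hat{\mathcal L}'$ still holds, and $\hat{\mathcal L}'$ is still in normal form. By Eq. (B.3), the data now agree through order $\epsilon^k$, and $\Phi=\mathrm{id}+O(\epsilon^{k+1})$.

Each order is modified only finitely often. The original redefinition therefore factors on the ball as $\Phi=\psi\circ T$. Here $\psi$ is a point transformation that matches all the data, and $T$ is the identity modulo $\hat{\mathcal I}$.

**Gluing.** It follows that $\psi\equiv\Phi$ modulo $\hat{\mathcal I}$, and this congruence determines $\psi$. To see why, note that the substitution $E_A\to\hat E_A$ at fixed $\phi$ and $\chi$ is the identity at leading order. By (F1), it is an automorphism of the formal series. It fixes derivative-free series and maps series with coefficients in $\mathcal I$ onto $\hat{\mathcal I}$. Hence $\hat{\mathcal I}$ contains no nonzero derivative-free series.

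The ideal $\hat{\mathcal I}$ does not depend on coordinates. The maps $\psi$ on overlapping balls therefore agree, and they define a point transformation on all of $M$. If the theories and $\Phi$ respect $G$, conjugating $\psi$ by an element of $G$ gives another solution of the same congruence. By uniqueness, $\psi$ commutes with $G$.

Every step also applies modulo a fixed power of $\epsilon$. This completes the proof of Theorem 1. ∎
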